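\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\hor}{\operatorname{hor}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\EL}{\mathcal E}
\newcommand{\Lie}{\mathcal L}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[The largest space of observables in Hamiltonian Field Theories]
{The largest space of observables for the canonical bracket formulation of
Hamiltonian Classical Field Theories of first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gay-Balmaz, Marrero and Mart\'inez-Alba wrote the Hamilton--De Donder--Weyl
equations by means of a canonical bracket between Hamiltonian sections and a Lie
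algebra of currents. We determine exactly how far this formulation extends, for
a configuration bundle $E\to M$ with $m=\dim M\geq2$ and $n$ field components.
The bracket, the evolution equation and the Jacobi identity extend to the Lie
algebra $\mathfrak X(E)\ltimes\Omega^{m-1}(E)$, and no further: every evolution
law that holds for all Hamiltonian sections comes locally from this algebra, even
if the current and the bracket may depend nonlinearly on any finite number of
derivatives of the Hamiltonian. If $(m,n)\neq(2,1)$, the same is true for each
single Hamiltonian section that satisfies an explicit generic condition. For
$(m,n)=(2,1)$ this last statement fails for every regular Hamiltonian section.
\end{abstract}

\maketitle

\section{Introduction}

In Hamiltonian Mechanics every function $F$ on the phase space is an observable.
Along a solution $s$ of Hamilton's equations its derivative is again given by a
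function on the phase space,
\[
\frac{d}{dt}(F\circ s)=\{F,H\}\circ s,
\]
and the Jacobi identity says that the observables act on the Hamiltonians.

Consider now a first order field theory on a fibration $\pi:E\to M$, with
$\dim M=m$ and fibres of dimension $n$. The phase space is the restricted
multimomentum bundle $P=\mathcal M^0\pi$, and the Hamiltonian is a section $h$ of
$\mu:\mathcal M\pi\to P$. If $m\geq2$, the field equations prescribe only some of
the first derivatives of a solution $s:M\to P$. So the differential of an
$(m-1)$-form along $s$ is usually not determined by the value of $s$, and one has
to find out which forms are observable.

Gay-Balmaz, Marrero and Mart\'inez-Alba \cite{GMM} obtained a canonical bracket
formulation for the Lie algebra $\mathcal O$ of the currents
\begin{equation}\label{old-currents}
\alpha=\big(Y^\gamma(x,u)\,p^i_\gamma+\beta^i(x,u)\big)\,d^{m-1}x_i .
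\end{equation}
Their bracket $\{\alpha,h\}$ is linear in $\alpha$ and affine in $h$, with linear
part $\{\cdot,\cdot\}_l$. They proved that the Hamilton--De Donder--Weyl equations
are equivalent to
\begin{equation}\label{old-evolution}
s^*(d\alpha)=\{\alpha,h\}\circ s\qquad\text{for all }\alpha\in\mathcal O,
\end{equation}
and that
\begin{equation}\label{old-jacobi}
\{\{\alpha,\alpha'\}_{\mathcal O},h\}
=\{\alpha,\{\alpha',h\}\}_l-\{\alpha',\{\alpha,h\}\}_l .
\end{equation}
The space $\mathcal O$ is small. For instance, it does not contain the
energy-momentum currents.

\subsection{Previous contributions on observables in field theories}
The closest results that we know are the following.
\begin{itemize}
\item Brackets for the currents \eqref{old-currents}, in coordinates or with an
auxiliary connection, appear in \cite{Ka,CM}.
\item H\'elein and Kouneiher \cite{HK} call a form observable if its evolution is
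determined by the differential of the Hamiltonian function, and they write this
evolution as a pseudobracket. They show that the observable forms on
$\mathcal M\pi$ include the restrictions of the Hamiltonian forms of
$\Lambda^mT^*E$. The currents of Section \ref{sec:bracket} are these restrictions.
\item De Le\'on and Izquierdo-L\'opez enlarge the domain of the bracket of
\cite{GMM} using graded Poisson structures \cite{LI1}. In \cite{LI2} they single
out, among the Hamiltonian forms of all degrees, the special ones whose evolution
is determined; see also \cite{LMGI}. These works start from a prescribed class of
forms. They also treat constrained theories, which we do not.
\item For a fixed Lagrangian, Olver \cite{Ol1} studied first order conservation
laws. Bryant, Griffiths and Grossman \cite{BGG} proved that nonlinear Poisson
equations in three or more variables have no conservation laws of higher order.
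A conservation law is an evolution law whose right-hand side is zero, and the
general case behaves differently (see Section \ref{sec:sharp}).
\end{itemize}

\subsection{The problem}
These results provide families of observables. We ask for all of them.

\smallskip
\noindent{\it Which currents have an evolution equation of the form
\eqref{old-evolution}, and does a Jacobi identity hold for all of them?}
\smallskip

We do not want to build the answer into the definitions. So we let a current
depend on $h$, and on any finite number of derivatives of $h$ and of $s$. We only
require that its differential along solutions be given by a density on $P$.

\subsection{Answer to the problem and contributions of the paper}
Let $m\geq2$ and $\Oh=\mathfrak X(E)\ltimes\Omega^{m-1}(E)$. This Lie algebra
contains $\mathcal O$ as a proper subalgebra. To $a\in\Oh$ and $h$ we attach
canonically a current $J^h_a$ and a bracket $\{a,h\}$. We prove three results.
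\begin{itemize}
\item[(A)] The statements \eqref{old-evolution} and \eqref{old-jacobi} extend to
$\Oh$, for every Hamiltonian section (Theorem \ref{thm:A}). The bracket is now
polynomial in the $1$-jet of $h$.
\item[(B)] This extension is the largest possible. If a differential operator
$h\mapsto B[h]$ of any order gives the evolution of a current for all $h$, then
locally $B[h]=\{a,h\}$ with $a\in\Oh$ (Theorem \ref{thm:B}). There is no
restriction on $m\geq 2$ or $n$.
\item[(C)] If $(m,n)\neq(2,1)$, a single Hamiltonian section already has no other
observables, provided it satisfies an explicit condition on its third order jet
(Theorem \ref{thm:C}). This condition is generic, and the case $(m,n)=(2,1)$ is
a true exception (Proposition \ref{prop:range}).
\end{itemize}
We also find all the evolution laws of forms of degree less than $m-1$
(Proposition \ref{prop:lower}).

Result (A) is the elementary part. Its evolution equation is the pseudobracket
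equation of \cite{HK}, written without a volume form. Its Jacobi identity is the
Hamiltonian version of the classical action of vector fields on Lagrangians. The
main results are (B) and (C). For (B) we vary the Hamiltonian while keeping a
solution fixed. For (C) we adapt the idea of Zakharov and Schulman \cite{ZS} that
an additional invariant must be additive on resonant waves.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the notation. Sections \ref{sec:bracket},
\ref{sec:universal} and \ref{sec:single} contain the proofs of (A), (B) and (C).
Examples are given in Section \ref{sec:examples} and open questions in Section
\ref{sec:conclusions}. An appendix recalls the construction of formal waves.

\section{Hamiltonian Classical Field Theories of first order}\label{sec:prelim}

Throughout, $m\geq2$, $n\geq1$, and all objects are smooth. Repeated indices are
summed, and subscripts on $H$ and $L$ denote partial derivatives.

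\subsection{The Hamilton--De Donder--Weyl equations}
Let $(x^i,u^\alpha)$ be adapted coordinates on $E$, and put
$d^{m-1}x_i=i_{\partial/\partial x^i}d^mx$. The extended multimomentum bundle
$\nu:\mathcal M\pi=\Lambda^m_2T^*E\to E$ consists of the $m$-forms
\[
p_0\,d^mx+p^i_\alpha\,du^\alpha\wedge d^{m-1}x_i,
\]
and it carries a tautological $m$-form $\lambda$. Forgetting $p_0$ defines
$\mu:\mathcal M\pi\to P$. A Hamiltonian section $h\in\Gamma(\mu)$ is locally given
by $p_0=-H(x,u,p)$, and we put $\theta_h=h^*\lambda$. A \emph{density} on $P$ is a
section of the pull-back of $\Lambda^mT^*M$. For a density $\mathcal G=G\,d^mx$,
we denote by $h+\mathcal G$ the section with local Hamiltonian $H+G$.

Let $\Gamma_h(z)$ be the set of $1$-jets $Z:T_xM\to T_zP$ of sections of $P\to M$
such that $Z^*(i_Wd\theta_h)=0$ for all $W\in T_zP$. A section $s$ is a
\emph{solution} for $h$ if all its $1$-jets belong to $\Gamma_h$. In coordinates
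this means
\begin{equation}\label{HDW}
\partial_iu^\alpha=H_{p^i_\alpha},\qquad \partial_ip^i_\alpha=-H_{u^\alpha}.
\end{equation}
All the jets in $\Gamma_h(z)$ project to one point $v_h(z)\in J^1\pi$. In the usual
coordinates $(x^i,u^\alpha,v^\alpha_i)$ on $J^1\pi$, it is given by
$v^\alpha_i=H_{p^i_\alpha}$.

We say that $h$ is \emph{regular} at $z$ if $H_{pp}(z)$ is invertible. Then $v_h$
is a local diffeomorphism, and the Lagrangian $L(x,u,v)=p^i_\alpha v^\alpha_i-H$
satisfies
\begin{equation}\label{Legendre}
L_v=p,\qquad L_u=-H_u,\qquad L_x=-H_x .
\end{equation}
Equations \eqref{HDW} become $v^\alpha_i=\partial_iu^\alpha$ and $\EL=0$, where
$\EL_\alpha=L_{u^\alpha}-D_iL_{v^\alpha_i}$ and $D_i$ is the total derivative. The
principal symbol of $\EL$ is $-\sigma$, where $\sigma$ is the symmetric matrix
\[
\sigma_{\alpha\gamma}(\xi)=L_{v^\alpha_iv^\gamma_j}\,\xi_i\xi_j .
\]

\subsection{Horizontal forms and null Lagrangians}
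For a form $\omega$ on $E$, let $\hor\omega$ be the horizontal form on $J^1\pi$
obtained by replacing $du^\alpha$ with $v^\alpha_idx^i$. With
$d_H=dx^i\wedge D_i$ we have $d_H\hor\omega=\hor d\omega$. We use three classical
facts.
\begin{itemize}
\item[(F1)] A form $\omega$ of degree at most $m$ is determined at $y\in E$ by the
restriction of $\hor\omega$ to any non-empty open subset of $J^1_y\pi$. Indeed,
the minors of the matrix $v$ are linearly independent polynomials.
\item[(F2)] The Euler--Lagrange expressions of a total divergence vanish
identically. A first order Lagrangian density whose Euler--Lagrange expressions
vanish identically is locally $\hor(d\beta)$ for an $(m-1)$-form $\beta$ on $E$
(see \cite{OS,CS}).
\item[(F3)] A horizontal $(m-1)$-form of finite order which is identically
$d_H$-closed is locally $d_H$-exact \cite[Section 5.4]{Ol2}.
\end{itemize}

\section{The canonical bracket on a larger Lie algebra}\label{sec:bracket}

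\subsection{The currents and the bracket}

\begin{definition}
The Lie algebra $\Oh$ consists of the pairs
$a=(X,\beta)\in\mathfrak X(E)\times\Omega^{m-1}(E)$, with the bracket
\[
\{a,a'\}_{\Oh}=-\big([X,X'],\,\Lie_X\beta'-\Lie_{X'}\beta\big).
\]
Let $J_a$ be the $(m-1)$-form on $\mathcal M\pi$ whose value at $\varphi$ is
$\nu^*(i_X\varphi+\beta)$. The \emph{current} of $a$ for the Hamiltonian section
$h$ is $J^h_a=h^*J_a$.
\end{definition}

The field $X$ need not be projectable. We write
\[
X=X^i\frac{\partial}{\partial x^i}+Y^\alpha\frac{\partial}{\partial u^\alpha},
\qquad
\dd_i=\frac{\partial}{\partial x^i}+v^\alpha_i\frac{\partial}{\partial u^\alpha}.
\]
If $X$ is vertical and $\beta$ is semibasic, then $J^h_a$ is the current
\eqref{old-currents}. These pairs form the Lie algebra $\mathcal O$ of
\cite[Section 4.1]{GMM}.

\begin{proposition}\label{prop:bracket}
The form $Z^*(dJ^h_a)$ is the same for all $Z\in\Gamma_h(z)$. It defines a density
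$\{a,h\}$ on $P$, whose local expression is
\begin{equation}\label{bracket}
\begin{split}
\{a,h\}={}&\Big(-X^iH_{x^i}-Y^\alpha H_{u^\alpha}
+p^i_\alpha\big(\dd_iY^\alpha-v^\alpha_j\,\dd_iX^j\big)\\
&\qquad+\big(p^i_\alpha v^\alpha_i-H\big)\,\dd_jX^j\Big)d^mx+\hor(d\beta),
\qquad v=H_p .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
In a chart, regard $X$ as a vector field on $P$ with no $p$-components. Then
$J^h_a=i_X\theta_h+\beta$, so $dJ^h_a=\Lie_X\theta_h-i_Xd\theta_h+d\beta$. The
second term is annihilated by $Z^*$. The first one is
\[
-X(H)\,d^mx-H\,\Lie_Xd^mx+p^i_\alpha\,\Lie_X(du^\alpha\wedge d^{m-1}x_i),
\]
which contains no $dp$. Its pull-back therefore depends only on $v_h(z)$. The
formula follows from $\hor\Lie_Xd^mx=\dd_jX^j\,d^mx$ and
\[
\hor\Lie_X(du^\alpha\wedge d^{m-1}x_i)
=\big(\dd_iY^\alpha+v^\alpha_i\,\dd_jX^j-v^\alpha_j\,\dd_iX^j\big)d^mx .\qedhere
\]
\end{proof}

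\begin{proposition}\label{prop:affine}
The map $h\mapsto\{a,h\}$ determines $X$ and $d\beta$. It is affine if and only if
the $X^i$ are locally independent of $u$ and $d\beta$ is a section of
$\Lambda^m_2T^*E$.
\end{proposition}

\begin{proof}
The coefficients of $H_x$ and $H_u$ in \eqref{bracket} give $X$, and then (F1) gives
$d\beta$. The only term that contains $H$ undifferentiated is $-H\,\dd_jX^j$. It
is affine in the $1$-jet of $H$ if and only if $\partial X^j/\partial u^\alpha=0$.
In that case every term except $\hor(d\beta)$ is affine, and $\hor(d\beta)$ is
affine in $v$ exactly when $d\beta$ takes values in $\Lambda^m_2T^*E$.
\end{proof}

\subsection{The evolution equation and the Jacobi identity}
Since the bracket is not affine in general, we use its derivative at $h$,
\[
\{a,\mathcal G\}_h=\frac{d}{dt}\Big|_{t=0}\{a,h+t\mathcal G\}.
\]
For $a\in\mathcal O$, the two brackets $\{a,h\}$ and $\{a,\mathcal G\}_h$ are the
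brackets $\{a,h\}$ and $\{a,\mathcal G\}_l$ of \cite{GMM}. So the next theorem
contains \eqref{old-evolution} and \eqref{old-jacobi}.

\begin{theorem}\label{thm:A}
Let $h$ be any Hamiltonian section.
\begin{enumerate}
\item A local section $s$ of $P\to M$ is a solution for $h$ if and only if
\[
s^*(dJ^h_a)=\{a,h\}\circ s\qquad\text{for all }a\in\Oh .
\]
\item For all $a,a'\in\Oh$,
\begin{equation}\label{jacobi}
\{\{a,a'\}_{\Oh},h\}=\{a,\{a',h\}\}_h-\{a',\{a,h\}\}_h .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The direct implication is the definition of the bracket. For the converse,
take $a$ equal to $(0,u^\alpha d^{m-1}x_i)$ or to $(\partial/\partial u^\alpha,0)$
near a given point. This gives \eqref{HDW}.

(2) At a point of $P$, both sides are polynomials in the $2$-jet of $H$. So we may
assume that $h$ is regular there. The prolongation
\[
X^{(1)}=X+\big(\dd_iY^\alpha-v^\alpha_j\,\dd_iX^j\big)
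\frac{\partial}{\partial v^\alpha_i}
\]
is the unique lift of $X$ to $J^1\pi$ that preserves the ideal generated by the
forms $du^\alpha-v^\alpha_idx^i$. Hence $X\mapsto X^{(1)}$ respects Lie brackets.
Modulo this ideal, the $m$-forms on $J^1\pi$ which are semibasic over $E$ are the
Lagrangian densities. Omitting the factor $d^mx$, the Lie derivative along
$X^{(1)}$ thus induces the operator $T_XL=X^{(1)}L+L\,\dd_jX^j$, and
\begin{equation}\label{T}
[T_X,T_{X'}]=T_{[X,X']},\qquad T_X\hor\omega=\hor\Lie_X\omega
\quad(\omega\in\Omega^m(E)).
\end{equation}
By \eqref{Legendre}, formula \eqref{bracket} reads $\{a,h\}=K_a\circ v_h$, with
$K_a=T_XL+\hor(d\beta)$.

Replace $H$ by $H+t\,G\circ v_h$, where $G$ is a local function on $J^1\pi$. To
first order in $t$, the Lagrangian changes by $-tG$ and $v_h$ changes by
$tH_{pp}\partial_vG$. Therefore
\[
\{a,G\circ v_h\}_h=-T_XG+H_{pp}(\partial_vK_a,\partial_vG).
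\]
For $G=K_{a'}$ the last term is symmetric in $a$ and $a'$. So the right-hand side
of \eqref{jacobi} is $-(T_XK_{a'}-T_{X'}K_a)$. By \eqref{T}, this equals
$K_{\{a,a'\}_{\Oh}}$.
\end{proof}

\section{There is no larger bracket}\label{sec:universal}

\subsection{Universal evolution laws}

\begin{definition}
A \emph{universal evolution law} is a pair $(F,B)$ with the following properties.
\begin{itemize}
\item $B[h]$ is a density on $P$, whose value at $z$ is a smooth function of a jet
of fixed finite order of $h$ at $z$.
\item $F[s,h]$ is an $(m-1)$-form on $M$, whose value at $x$ is a smooth function
of jets of fixed finite order of $s$ at $x$ and of $h$ at $s(x)$.
\item For every local Hamiltonian section $h$ and every local solution $s$ for $h$,
\[
d\big(F[s,h]\big)=B[h]\circ s .
\]
\end{itemize}
\end{definition}

No linearity, naturality or Jacobi identity is assumed. By Theorem \ref{thm:A},
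each $a\in\Oh$ gives such a law, with $F[s,h]=s^*J^h_a$ and $B[h]=\{a,h\}$.

\begin{theorem}\label{thm:B}
Let $m\geq2$ and let $(F,B)$ be a universal evolution law. There are a unique
vector field $X$ and a unique closed $m$-form $\omega$ on $E$ with the following
property. Over any open subset of $E$ on which $\omega=d\beta$, we have
\[
B[h]=\{a,h\}\quad\text{for all }h,\qquad a=(X,\beta).
\]
In particular, $F[s,h]-s^*J^h_a$ is closed for every solution $s$ of every $h$.
\end{theorem}

\begin{proof}
Uniqueness follows from Proposition \ref{prop:affine}. So it is enough to work over
a chart of $E$, where we regard $B$ as a function of the jet of $H$.

\smallskip
\noindent{\bf First step}: {\it $B$ has order at most one.}
Suppose that $B$ has order at most $r$, with $r\geq2$. At a given $r$-jet of $H$ at
$z\in P$, consider the homogeneous polynomial
\[
\Sigma(\theta)=\sum_{|K|=r}\frac{\partial B}{\partial H_K}\,\theta^K,
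\qquad\theta\in T_z^*P,
\]
where $K$ runs over the multi-indices in $(x,u,p)$.

Let $s$ be a solution through $z$ for some $H$ with this jet. Let $g$ be a function
on $P$ that vanishes on the image of $s$, and let $\chi(x)$ have small compact
support. Since $r\geq2$, the section $s$ is also a solution for
$H_t=H+t\chi g^r$. The forms $F[s,H_t]$ and $F[s,H]$ agree outside the support of
$\chi$. By Stokes' theorem,
\[
\int\big(B[H_t]-B[H]\big)\circ s\;d^mx=0 .
\]
Along $s$, the derivatives of $\chi g^r$ of order less than $r$ vanish, and those
of order $r$ are $r!\,\chi\,(dg)^K$. Differentiating at $t=0$ gives
$\int\chi\,\Sigma(dg)\,d^mx=0$ for all $\chi$. Thus $\Sigma$ vanishes on the
conormal space at $z$ of every such solution.

Assume now that $H_{pp}$ and $\sigma(dx^1)$ are invertible at $z$. This holds for
a dense set of $r$-jets. Take for $H$ the Taylor polynomial of the jet. By the
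Cauchy--Kovalevskaya theorem, there are solutions through $z$ whose second
derivatives $u^\alpha_{ij}$, $(i,j)\neq(1,1)$, take arbitrary values at that
point. In the coordinates $(x,u,v)$ on $P$, their conormal covectors are
\[
\kappa_\alpha(du^\alpha-v^\alpha_idx^i)+\eta^j_\alpha(dv^\alpha_j-u^\alpha_{ji}dx^i).
\]
Regard this expression as a function of $\kappa$, $\eta$ and the free second
derivatives, at the covector $dv^1_2-u^1_{2i}dx^i$. Varying $\kappa$ and $\eta$
gives a complement to the span of the $dx^i$, and varying $u^1_{2i}$ gives
$-dx^i$. So this function is a submersion there, and $\Sigma$ vanishes on an open
set. Hence $\Sigma=0$ for a dense set of jets, and by continuity for all jets.
Therefore $B$ has order at most $r-1$. By induction,
\[
B=B(x,u,p,H,H_x,H_u,H_p).
\]

\smallskip
\noindent{\bf Second step}: {\it $B$ is affine in $(H_x,H_u)$.}
Let $\tilde s=(u(x),p_0(x),p(x))$ be an arbitrary local section of
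$\mathcal M\pi\to M$. Its projection $s=\mu\circ\tilde s$ is a solution for
\begin{equation}\label{Hs}
H^{\tilde s}=-p_0(x)-\partial_jp^j_\alpha(x)\big(u^\alpha-u^\alpha(x)\big)
+\partial_iu^\alpha(x)\big(p^i_\alpha-p^i_\alpha(x)\big).
\end{equation}
Write $v^\alpha_i=\partial_iu^\alpha$. Along $s$, the $1$-jet of $H^{\tilde s}$ is
\begin{equation}\label{jet}
\begin{gathered}
H=-p_0,\qquad H_{p^i_\alpha}=v^\alpha_i,\qquad H_{u^\alpha}=-\partial_jp^j_\alpha,\\
H_{x^i}=-\partial_ip_0+v^\alpha_i\,\partial_jp^j_\alpha-v^\alpha_j\,\partial_ip^j_\alpha .
\end{gathered}
\end{equation}
Every $1$-jet of a Hamiltonian arises in this way. Substituting \eqref{jet} in $B$
gives a first order Lagrangian $\Lambda$ for the sections $\tilde s$. It is the
total divergence of $F[s,H^{\tilde s}]$, so its Euler--Lagrange expressions vanish
identically.

Denote the variables $(p_0,p^i_\alpha)$ collectively by $y=(y^A)$, and put
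$y^A_i=\partial_iy^A$. The coefficients of the second derivatives of $y$ in the
Euler--Lagrange expressions for $y$ give
\[
\frac{\partial^2\Lambda}{\partial y^A_i\,\partial y^{A'}_j}\,\eta_i\eta_j=0
\qquad\text{for all }\eta .
\]
So $\Lambda$ is affine along every line with direction $\delta y^A_i=c^A\eta_i$.
By \eqref{jet}, such a line moves only the arguments $(H_x,H_u)$ of $B$, in the
direction given by
\[
\delta H_{u^\alpha}=-c^j_\alpha\eta_j,\qquad
\delta H_{x^i}+v^\alpha_i\,\delta H_{u^\alpha}=-(c_0+c^j_\alpha v^\alpha_j)\,\eta_i .
\]
Every direction is obtained: choose first $\eta\neq0$, then the $c^j_\alpha$, and
then $c_0$. Hence
\[
B=-X^iH_{x^i}-Y^\alpha H_{u^\alpha}+C,
\]
where $X^i$, $Y^\alpha$ and $C$ are functions of $(x,u,y,v)$.

\smallskip
\noindent{\bf Third step}: {\it $X^i$ and $Y^\alpha$ depend only on $(x,u)$.}
We now have $\Lambda=\rho^i_Ay^A_i+C$, where the $1$-forms $\rho^i=\rho^i_Ady^A$ are
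\[
\rho^i=X^i\big(dp_0+v^\alpha_j\,dp^j_\alpha\big)+Q^\alpha dp^i_\alpha,
\qquad Q^\alpha=Y^\alpha-X^jv^\alpha_j .
\]
Let $d_y$ be the exterior differential in the variables $y$. In the
Euler--Lagrange expressions for $y$, the coefficients of the second derivatives of
$u$ and of the first derivatives of $y$ give, respectively,
\begin{equation}\label{rho}
\frac{\partial\rho^i}{\partial v^\gamma_k}+\frac{\partial\rho^k}{\partial v^\gamma_i}=0,
\qquad d_y\rho^i=0 .
\end{equation}
Contract the first equation with $\eta_i\eta_k$, and put
$\partial=\eta_k\,\partial/\partial v^\gamma_k$. We get
\[
\partial(X^i\eta_i)\big(dp_0+v^\alpha_jdp^j_\alpha\big)
+\big(X^i\eta_i\,\delta^\alpha_\gamma+\partial Q^\alpha\big)\,\eta_j\,dp^j_\alpha=0 .
\]
The coefficient of $dp_0$ shows that $\partial X^i/\partial v^\gamma_k$ is skew in
$i,k$. The remaining terms give
$\partial Q^\alpha/\partial v^\gamma_i=-X^i\delta^\alpha_\gamma$. Taking
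$\alpha=\gamma$ and differentiating again shows that
$\partial X^i/\partial v^\gamma_k$ is also symmetric in $i,k$. So $X^i$ is
independent of $v$, and then so is $Y^\alpha=Q^\alpha+X^jv^\alpha_j$.

The second equation in \eqref{rho} is now affine in $v$, and it splits into
\[
d_yX^i\wedge dp_0+d_yY^\alpha\wedge dp^i_\alpha=0,\qquad
d_yX^i\wedge dp^j_\alpha-d_yX^j\wedge dp^i_\alpha=0 .
\]
By Cartan's lemma, the first of these puts $d_yY^\alpha$ in the span of
$dp_0,dp^i_1,\dots,dp^i_n$, for each $i$. Since $m\geq2$, we get
$d_yY^\alpha=c^\alpha dp_0$, and then $d_yX^i=c^\alpha dp^i_\alpha+e^idp_0$, for
some functions $c^\alpha,e^i$. Insert this in the second equation, with $i\neq j$.
The coefficients of $dp^i_\alpha\wedge dp^j_\alpha$ (no sum) and of
$dp_0\wedge dp^j_\alpha$ are $2c^\alpha$ and $e^i$. So both vanish, and $X^i$ and
$Y^\alpha$ are the components of a vector field $X$ on the chart of $E$.

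\smallskip
\noindent{\bf Fourth step}: {\it conclusion.}
Subtract from $(F,B)$ the law of $(X,0)$. By \eqref{bracket}, we are reduced to
$B=\Lambda=C(x,u,y,v)$. The Euler--Lagrange expressions for $y$ show that $C$ does
not depend on $y$. So $C$ is a null Lagrangian on $J^1\pi$. By (F2) and (F1),
$C\,d^mx=\hor\omega$ for a closed $m$-form $\omega$ on the chart.
\end{proof}

\subsection{The place of the linear-affine bracket}
By Theorems \ref{thm:A} and \ref{thm:B}, the Jacobi identity \eqref{jacobi} holds
for all universal evolution laws, although it was not assumed. Proposition
\ref{prop:affine} lists those that are affine in $h$. The space of \cite{GMM} is
characterized as follows.

\begin{corollary}
Let $(F,B)$ be a universal evolution law in which $B$ is affine and
$F[s,h]=s^*\alpha$ for a fixed $(m-1)$-form $\alpha$ on $P$. Then $\alpha$ is
locally the sum of an element of $\mathcal O$ and a closed form.
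\end{corollary}

\begin{proof}
Locally $B=\{a,\cdot\}$. In \eqref{Hs}, change $p_0(x)$ by a function that
vanishes at a given point. At that point this changes $H_x$ arbitrarily, while
the other entries of \eqref{jet} and $s^*d\alpha$ stay fixed. Hence $X^i=0$, and
$J^h_a$ does not depend on $h$. By Proposition \ref{prop:affine}, $d\beta$ takes
values in $\Lambda^m_2T^*E$. The Poincar\'e lemma along the fibres then lets us
take $\beta$ semibasic, so $a\in\mathcal O$. Every section $s$ is a solution for
some $h$, so $s^*d(\alpha-J^h_a)=0$ for all $s$. By (F1), applied to $P\to M$, the
form $\alpha-J^h_a$ is closed.
\end{proof}

\section{The observables of a single Hamiltonian section}\label{sec:single}

Theorem \ref{thm:B} leaves open whether a given theory has further observables
that do not depend locally on $h$. We now fix $h$ and allow all of them.

\subsection{Balance laws and interacting points}
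Near a regular point we use $(x,u,v)$ as coordinates on $P$. Densities on $P$ are
then first order Lagrangians, and a current of finite order in $s$ is a horizontal
form of finite order in $u$. We put
\[
\Delta(\xi)=\det\sigma(\xi),\qquad
\mathcal C=\{\xi\in\mathbb C^m\mid\Delta(\xi)=0\},\qquad \Theta=L_{vvv}.
\]
A point of $P$ is \emph{admissible} if $h$ is regular there and
$\Delta\not\equiv0$. An identity holds \emph{on shell} if it holds on all formal
power series solutions of $\EL=0$. For analytic $h$, near admissible points, this
is the same as holding on all local solutions, by the Cauchy--Kovalevskaya theorem.

\begin{definition}
Let $U\subseteq P$ be an open set of admissible points. A \emph{balance law} on $U$
is a pair $(F,f)$, where $F$ is a horizontal $(m-1)$-form of finite order and $f$
is a density on $U$, such that $d_HF=f$ on shell. Two balance laws are
\emph{equivalent} if they have the same $f$ and their currents differ on shell by a
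$d_H$-exact form.
\end{definition}

Each $a\in\Oh$ gives the balance law $(J^h_a,\{a,h\})$.

We call $\xi\in\mathcal C$ \emph{simple} if $d\Delta(\xi)\neq0$. Then $\sigma(\xi)$
has rank $n-1$. If $e=e(\xi)$ spans its kernel, the adjugate $\adj\sigma(\xi)$ is a
non-zero multiple of $ee^T$. We write $\hat\xi=e(\xi)\otimes\xi$. This is a complex
direction in the variables $v$, defined up to scale.

\begin{definition}\label{def:interacting}
An admissible point is \emph{interacting} in the following cases.
\begin{itemize}
\item $m\geq3$. The set $\{\Delta=0,\ d\Delta=0\}$ has codimension at least $3$ in
$\mathbb C^m$, and $\Theta(\hat\xi,\hat\xi,\hat\xi)\neq0$ for some simple $\xi$.
\item $m=2$ and $n\geq2$. The cone $\mathcal C$ consists of $2n$ distinct lines.
We have $\Theta(\hat\xi,\hat\eta,\hat\zeta)\neq0$ whenever $\xi,\eta,\zeta$ span
three different ones. The cross-ratio of any four of the lines has non-zero
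differential with respect to $v$.
\end{itemize}
\end{definition}

These are intrinsic conditions on the second and third derivatives of $H$ along the
fibre. The inequality for $m\geq3$ is the genuine nonlinearity of Lax \cite{La},
required at just one complex covector. When $m\geq3$, the codimension condition
implies that $\Delta$ is irreducible, since two factors would vanish together in
codimension at most $2$. It also implies that $\mathcal C$ is a normal variety,
since a hypersurface that is non-singular in codimension one is normal
\cite[Proposition II.8.23]{Ha}.

\begin{theorem}\label{thm:C}
Let $m\geq2$ and $(m,n)\neq(2,1)$. Let $U\subseteq P$ be an open set of admissible
points in which the interacting points are dense. Near each point of $U$, every
balance law on $U$ is equivalent to $(J^h_a,\{a,h\})$ for a locally defined
$a=(X,\beta)\in\Oh$. The field $X$ and the form $d\beta$ are unique.
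\end{theorem}

If $U=P$, then $X$ and $d\beta$ are defined on all of $E$, by uniqueness and because
the fibres of $P\to E$ are connected.

\subsection{Three lemmas}
Near an admissible point, choose coordinates in which $\sigma(dx^1)$ is invertible.
The variables $x$, $u_J$ and $u_{1J}$, where the multi-index $J$ does not contain
$1$, are called \emph{parametric}, and so are their functions. We have
\[
\EL=-\sigma(dx^1)(u_{11}-g)
\]
with $g$ parametric. The parametric variables and the $D_I\EL_\alpha$ together form
a system of coordinates on the infinite jet space. In particular, every function
agrees on shell with a unique parametric function.

The first lemma is the usual construction of the characteristic
\cite[Section 4.3]{Ol2}, with a source term.

\begin{lemma}\label{lem:char}
To each balance law $(F,f\,d^mx)$ one can attach linearly a parametric function
$Q=(Q^\alpha)$, its \emph{characteristic}, with the following properties.
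\begin{enumerate}
\item There is $\tilde F$, equal to $F$ on shell, such that
$D_i\tilde F^i=f-Q\cdot\EL$ identically.
\item Equivalent laws have the same characteristic.
\item The characteristic of $(J^h_a,\{a,h\})$ is $Y^\alpha-X^iv^\alpha_i$.
\item If $Q^\alpha=Y^\alpha(x,u)-X^i(x,u)v^\alpha_i$, then the law is locally
equivalent to $(J^h_a,\{a,h\})$, with $a=(X,\beta)$ for some $\beta$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:div}
Suppose that $\Delta$ is square-free. Let $b(\xi)$ be a polynomial matrix with $n$
columns, of degree at most one in $\xi_1$. If $b(\xi)e(\xi)=0$ for all simple $\xi$
in a Zariski dense subset of $\mathcal C$, then $b=0$.
\end{lemma}

\begin{lemma}\label{lem:waves}
Suppose that the characteristic $Q$ of a balance law has order at most $r$, with
$r\geq1$. At a formal solution through an admissible point, let
\[
b^\alpha_\gamma(\xi)=\sum_{|I|=r}\frac{\partial Q^\alpha}{\partial u^\gamma_I}\,\xi^I .
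\]
For each simple $\xi$ there is a number $q(\xi)$ with
$b(\xi)e(\xi)=q(\xi)e(\xi)$. Moreover, the following hold for simple $\xi,\eta$.
\begin{enumerate}
\item If $m=2$, $\xi$ and $\eta$ are independent, and $\zeta=\xi+\eta$ is a simple
point of $\mathcal C$, then
$\big(q(\zeta)-q(\xi)-q(\eta)\big)\,\Theta(\hat\xi,\hat\eta,\hat\zeta)=0$.
\item If the Hessian $\Delta''(\xi)$ does not vanish on $\ker d\Delta(\xi)$, then
$(2^r-2)\,q(\xi)\,\Theta(\hat\xi,\hat\xi,\hat\xi)=0$.
\item If $n=r=1$ and $\Delta(\xi+\eta)\neq0$, then $Q_{vv}(\xi,\eta)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $Q$ be the characteristic near a point of $U$. Since $Q$ is parametric, $b$ has
degree at most one in $\xi_1$. The function $q$ is homogeneous of degree $r$.

\smallskip
\noindent{\bf First step}: {\it $Q$ has order at most one.}
Suppose that $Q$ has order at most $r$, with $r\geq2$. We claim that $b=0$ at all
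formal solutions through a dense set of points. The parametric variables take
arbitrary values on shell. So the claim implies, by continuity, that $Q$ has order
at most $r-1$, and we conclude by induction.

Let $m\geq3$, and take an interacting point. The cone $\mathcal C$ is irreducible of
degree $2n\geq2$. It contains no open piece of a hyperplane, so the hypothesis of
Lemma \ref{lem:waves}(2) holds on a dense Zariski open subset of $\mathcal C$. The
inequality $\Theta(\hat\xi,\hat\xi,\hat\xi)\neq0$ holds on another such subset.
Hence $q=0$ on their intersection, and $b=0$ by Lemma \ref{lem:div}.

Let $m=2$, and take an interacting point. There are at least four lines in
$\mathcal C$. Any four of them can be written as the lines through $\xi$, $\eta$,
$\xi+\eta$ and $\xi+\kappa\eta$, where $\kappa\neq0,1$ is a cross-ratio and the
line through $\eta$ is any prescribed one of the four. Lemma \ref{lem:waves}(1)
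gives
\begin{gather*}
q(\xi+\eta)=q(\xi)+q(\eta),\qquad q(\xi+\kappa\eta)=q(\xi)+\kappa^rq(\eta),\\
q(\xi+\kappa\eta)=q(\xi+\eta)+(\kappa-1)^rq(\eta).
\end{gather*}
Therefore $\big(\kappa^r-(\kappa-1)^r-1\big)q(\eta)=0$. The polynomial in $\kappa$
has degree $r-1\geq1$. The interacting points form an open set on which
$d\kappa\neq0$. So, on a dense subset of it, none of the cross-ratios is a root of
this polynomial. There $q=0$ on every line, and $b=0$ by Lemma \ref{lem:div}.

\smallskip
\noindent{\bf Second step}: {\it $Q^\alpha=Y^\alpha(x,u)-X^i(x,u)v^\alpha_i$.}
Now $r=1$. At an interacting point, $q$ is the restriction of a linear form. Indeed,
let $m\geq3$. The equation $b\adj\sigma=q\adj\sigma$ shows that $q$ is a rational
function on $\mathcal C$. It is integral over the coordinate ring of $\mathcal C$,
because $\det(qI-b)=0$. By normality it is the restriction of a polynomial, which
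can be taken homogeneous of degree one. If $m=2$, take the linear form that agrees
with $q$ on two of the lines. By Lemma \ref{lem:waves}(1) it agrees with $q$ on the
others.

Lemma \ref{lem:div}, applied to $b-qI$, shows that $b$ is a scalar matrix. By
continuity this holds at all points, that is,
\[
\frac{\partial Q^\alpha}{\partial v^\gamma_i}=-X^i\,\delta^\alpha_\gamma
\]
for some functions $X^i(x,u,v)$. If $n\geq2$, given $\gamma$ choose
$\alpha\neq\gamma$. Then
$\partial X^i/\partial v^\gamma_j=-\partial^2Q^\alpha/\partial v^\alpha_i\partial v^\gamma_j=0$
(no sum). If $n=1$, then $m\geq3$ and $\mathcal C$ is a non-degenerate quadric cone.
It spans $\mathbb C^m$, and the pairs with $\Delta(\xi+\eta)\neq0$ are dense in
$\mathcal C\times\mathcal C$. So Lemma \ref{lem:waves}(3) gives $Q_{vv}=0$. In both
cases $X^i$ and $Y^\alpha=Q^\alpha+X^iv^\alpha_i$ are independent of $v$.

\smallskip
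The existence of $a$ now follows from Lemma \ref{lem:char}(4). Parts (2) and (3) of
that lemma determine $X$. Then $f$ determines $d\beta$, by (F1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:char}]
Replace the $F^i$ by their parametric representatives. For $j\geq2$ the operator
$D_j$ preserves parametric functions. Using $u_{11J}=D_J(u_{11}-g)+D_Jg$, we see that
\[
D_iF^i-f-\sum_J\frac{\partial F^1}{\partial u_{1J}}\cdot D_J(u_{11}-g)
\]
is parametric. It vanishes on shell, so it vanishes identically. Integration by
parts gives (1), with the parametric function
\begin{equation}\label{Q}
Q=\sigma(dx^1)^{-1}\sum_J(-D)_J\frac{\partial F^1}{\partial u_{1J}} .
\end{equation}

If $F$ is $d_H$-exact on shell, then $F^1=\sum_{j\geq2}D_jG^j$ on shell. Taking the
$G^j$ parametric, this holds identically. The sum in \eqref{Q} is the Euler operator
for the unknown $u_1$ in the variables $x^2,\dots,x^m$, so it vanishes. This proves
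(2).

Along solutions, the first component of $J^h_a$ is
\[
(Y^\alpha-X^iv^\alpha_i)L_{v^\alpha_1}+X^1L+(\hor\beta)^1,
\]
and the last term does not involve $v_1$. Then \eqref{Q} gives (3).

For (4), subtract the law of $(X,0)$, so that $Q=0$. By (1), $f=D_i\tilde F^i$
identically. By (F2), $f\,d^mx=\hor(d\beta)$ locally. By (F3), $\tilde F-\hor\beta$
is locally $d_H$-exact.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:div}]
The matrix $b\adj\sigma$ vanishes on $\mathcal C$, so it equals $\Delta k$ for a
polynomial matrix $k$. Multiplying by $\sigma$ gives $b=k\sigma$. As a polynomial in
$\xi_1$, $\sigma$ has degree two and an invertible leading coefficient. Hence $k=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:waves}]
Primes on $Q$, $\EL$, $R$ and $N$ below denote Fr\'echet derivatives with respect to
$u$. The linearized operator $A=\EL'$ is formally self-adjoint. Applying the Euler
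operator to the identity in Lemma \ref{lem:char}(1) gives
\begin{equation}\label{basic}
AQ=R+N\EL .
\end{equation}
Here $R$ is the Euler--Lagrange expression of $f$, and $N=-(Q')^*$ is an operator of
order at most $r$. Let $c$ be its symbol of degree $r$.

Place the base point at $x=0$. Evaluating along the formal solution turns all
coefficients into elements of the integral domain $\mathcal R=\mathbb C[[x]]$. The
first variation of \eqref{basic} is
\[
AQ'\phi+\EL''(\phi,Q)-R'\phi=NA\phi .
\]
The second and third terms have order at most $2<r+2$ in $\phi$. So
$\sigma b=c\sigma$. It follows that $b(\xi)$ preserves $\ker\sigma(\xi)$, which
defines $q$. It also follows that $b\adj\sigma=(\adj\sigma)\,c$, and therefore
\begin{equation}\label{left}
e(\zeta)^Tc(\zeta)=q(\zeta)\,e(\zeta)^T\qquad\text{for simple }\zeta .
\end{equation}

The second variation of \eqref{basic} is
\begin{equation}\label{second}
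\begin{split}
&AQ''(\phi_1,\phi_2)+\EL''(Q'\phi_1,\phi_2)+\EL''(\phi_1,Q'\phi_2)
+\EL'''(\phi_1,\phi_2,Q)-R''(\phi_1,\phi_2)\\
&\qquad=N\EL''(\phi_1,\phi_2)+N'[\phi_1]A\phi_2+N'[\phi_2]A\phi_1 .
\end{split}
\end{equation}
Both $\EL$ and $R$ are affine in the second derivatives, with first order
coefficients. So $\EL''$, $\EL'''(\cdot,\cdot,Q)$ and $R''$ have total order at most
$3$ in their two arguments. The terms of total order $3$ in
$\EL''_\alpha(\phi_1,\phi_2)$ are those of
$-D_i\big(L_{v^\alpha_ivv}(\partial\phi_1,\partial\phi_2)\big)$.

A \emph{phase} is a series $S\in\mathcal R$ with $S(0)=0$ and $\Delta(x,dS)=0$.
Suppose that $S_1,S_2$ are phases with $dS_1(0)=\xi$, $dS_2(0)=\eta$ and
\begin{equation}\label{nonres}
\Delta(x,dS_1+dS_2)\neq0\quad\text{in }\mathcal R .
\end{equation}
Put $\zeta=\xi+\eta$. Lemma \ref{lem:WKB} provides formal solutions
$\phi_k=e^{tS_k}\sum_{j\geq0}t^{-j}\phi_{k,j}$ of $A\phi_k=0$, with
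$\phi_{1,0}(0)=e(\xi)$ and $\phi_{2,0}(0)=e(\eta)$. Insert them in \eqref{second},
and write
\[
Q''(\phi_1,\phi_2)=e^{t(S_1+S_2)}\sum_{d\leq2r}t^dW_d,\qquad W_d\in\mathcal R^n .
\]
The last two terms of \eqref{second} vanish. All the others, except the first, have
degree at most $r+3$ in $t$. If the largest $d$ with $W_d\neq0$ exceeded $r+1$, we
would get $\sigma(x,dS_1+dS_2)W_d=0$, which contradicts \eqref{nonres}. So $W_d=0$
for $d>r+1$. The coefficient of $t^{r+3}$ in \eqref{second}, at $x=0$, is then
\begin{equation}\label{three}
\sigma(\zeta)\,W_{r+1}(0)=\big(c(\zeta)-q(\xi)-q(\eta)\big)\,T,
\end{equation}
where the vector $T$ is defined by
$w^TT=\Theta(\hat\xi,\hat\eta,w\otimes\zeta)$ for $w\in\mathbb C^n$. If $\zeta$ is
a simple point of $\mathcal C$, multiplying by $e(\zeta)^T$ and using \eqref{left}
gives
\begin{equation}\label{resonance}
\big(q(\zeta)-q(\xi)-q(\eta)\big)\,\Theta(\hat\xi,\hat\eta,\hat\zeta)=0 .
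\end{equation}
It remains to choose the phases in each case. Phases with prescribed simple
differentials exist by Lemma \ref{lem:WKB}.

(1) If $S_2$ is a phase, so is $S_2+\frac12S_2^2$. This substitution changes the
left-hand side of \eqref{nonres} by $S_2\,d\Delta(\zeta)(\eta)+O(|x|^2)$. The change
is not zero, because $\eta$ is transversal to the line through $\zeta$. So one of
the two choices satisfies \eqref{nonres}, and \eqref{resonance} is the claim.

(2) Take $\eta=\xi$. Let $V=d\Delta(\xi)$, which we regard as a vector in the
$x$-space. Choose a covector $\vartheta$ with $\vartheta\cdot V=0$ and
$\Delta''(\xi)(\vartheta,\vartheta)\neq0$, and an index $j$ with $V^j\neq0$. Given
$S_1$, let $S_2$ be the phase that equals $S_1+\frac12(\vartheta\cdot x)^2$ on the
hyperplane $x^j=0$. The linear terms of $\Delta(x,dS_2)-\Delta(x,dS_1)=0$ show that
$V$ is in the kernel of the Hessian of $S_2-S_1$ at $0$. Hence
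$S_2-S_1=\frac12(\vartheta\cdot x)^2+O(|x|^3)$. Modulo $O(|x|^3)$, the expression
\[
\Delta\big(x,dS_1+\epsilon\,d(S_2-S_1)\big)
\]
is a quadratic polynomial in $\epsilon$, with leading coefficient
$\frac12\Delta''(\xi)(\vartheta,\vartheta)(\vartheta\cdot x)^2\neq0$. It vanishes at
$\epsilon=0$ and $\epsilon=1$, so it does not vanish at $\epsilon=\frac12$. This is
\eqref{nonres}. Since $\zeta=2\xi$, equation \eqref{resonance} gives the claim.

(3) Any phases satisfy \eqref{nonres}. Here $b=c=q$ is a linear form, so the
right-hand side of \eqref{three} vanishes. Hence $W_2(0)=0$. With $e=1$, we have
$W_2(0)=Q_{vv}(\xi,\eta)$.
\end{proof}

\subsection{Genericity and the exceptional case}

\begin{proposition}\label{prop:range}
Let $m\geq2$.
\begin{enumerate}
\item If $(m,n)\neq(2,1)$, the Hamiltonian sections whose interacting points are
dense in $P$ form a residual subset of $\Gamma(\mu)$ in the $C^\infty$ topology.
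\item If $(m,n)=(2,1)$, then near every regular point of every $h$ there is a
balance law which is not equivalent to any $(J^h_a,\{a,h\})$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We show that, at a fixed point of $P$, the interacting $3$-jets form an open
dense set. The statement then follows by imposing this condition at a countable
dense set of points. The Legendre transformation lets us work with $L_{vv}$ and
$\Theta$.

As $L_{vv}$ varies, $\sigma$ runs over all symmetric matrices of quadratic forms.
The evaluation $(\sigma,\xi)\mapsto\sigma(\xi)$ is a submersion for $\xi\neq0$. By
Sard's theorem, for almost every complex $\sigma$ the map $\xi\mapsto\sigma(\xi)$ is
transverse, on $\mathbb C^m\setminus\{0\}$, to the strata of symmetric matrices of
given rank. Then $d\Delta\neq0$ where the corank is one, and the corank is at least
two only in codimension at least $3$. This is the condition on $\mathcal C$ in
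Definition \ref{def:interacting}, both for $m\geq3$ and for $m=2$. The condition
bounds the dimension of a projective variety, so it is Zariski open in $\sigma$.
It therefore holds on an open dense set of real $L_{vv}$.

The remaining conditions are open, since simple points persist under perturbation.
For fixed $L_{vv}$, they hold as soon as finitely many linear functions of $\Theta$
are non-zero. It suffices to check that none of these functions vanishes
identically. This is clear for $\Theta(\hat\xi,\hat\eta,\hat\zeta)$. For the
cross-ratios, let $\xi^{(k)}=(\lambda_k,1)$, $k=1,\dots,2n$, span the lines of
$\mathcal C$. Differentiating $\Delta(\lambda_k,1)=0$ in a direction $w\neq0$ of
the variables $v$ shows that $\partial_w\lambda_k$ is a non-zero multiple of
$\Theta(w,\hat\xi^{(k)},\hat\xi^{(k)})$. So
\[
\partial_w\kappa=\sum_kc_k\,\Theta(w,\hat\xi^{(k)},\hat\xi^{(k)}),
\]
where exactly four of the $c_k$ are non-zero, and they do not depend on $\Theta$.
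Lemma \ref{lem:div}, applied to a row of linear forms, shows that the
$\hat\xi^{(k)}$ span $\mathbb C^n\otimes\mathbb C^2$. So they are a basis, and
$\partial_w\kappa$ is a non-zero linear function of $\Theta$.

(2) We use the classical construction of entropies for systems of two conservation
laws. Regular points are admissible here. Write $L^{ij}=L_{v_iv_j}$, and consider
the linear equation
\begin{equation}\label{entropy}
L^{11}Q_{v_2v_2}-2L^{12}Q_{v_1v_2}+L^{22}Q_{v_1v_1}=0
\end{equation}
in the variables $v$, with parameters $(x,u)$. It is hyperbolic or elliptic. It has
a local solution, smooth in the parameters, with $Q_{vv}\neq0$ at the given point.
In the hyperbolic case, solve a Cauchy problem. In the elliptic case, solve the
Dirichlet problem on a small disc, with boundary values given by a non-zero
quadratic form that solves the equation with frozen coefficients, and use the
Schauder estimates.

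Equation \eqref{entropy} is Saint-Venant's compatibility condition for the symmetric
tensor $QL^{ij}$. So there are local functions $F^i(x,u,v)$ with
\[
\frac{\partial F^i}{\partial v_j}+\frac{\partial F^j}{\partial v_i}=2QL^{ij}.
\]
Then $D_iF^i+Q\EL$ has order one, so $F$ defines a balance law. By \eqref{Q} its
characteristic is $Q$, which is not affine in $v$. Parts (2) and (3) of Lemma
\ref{lem:char} finish the proof.
\end{proof}

\subsection{Forms of lower degree}
A $k$-form $\beta$ on $E$ evolves according to $d_H\hor\beta=\hor(d\beta)$. For
$k\leq m-2$ there are no other evolution laws, and no genericity is needed. The
argument is of the kind used for Vinogradov's two-line theorem \cite{Vi}.

\begin{proposition}\label{prop:lower}
Let $0\leq k\leq m-2$. Near an admissible point, let $F$ be a horizontal $k$-form of
finite order and let $f$ be a horizontal $(k+1)$-form on $P$, with $d_HF=f$ on
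shell. Then locally $f=\hor(d\beta)$ for a $k$-form $\beta$ on $E$.
\end{proposition}

\begin{proof}
We have $f-d_HF=K\EL$ for a total differential operator $K$, so
$d_Hf=d_H(K\EL)$. The form $d_Hf$ is affine in the second derivatives and vanishes
on shell. Hence $d_Hf=\Lambda^\alpha\EL_\alpha$, where the forms $\Lambda^\alpha$
have order one. The $D_I\EL_\alpha$ are part of a coordinate system, so the
operators $\Lambda$ and $d_H\circ K$ agree on shell. Multiply both by a constant
form $dx^I$ of complementary degree, and apply their formal adjoints to the
function $1$. This gives $\Lambda^\alpha\wedge dx^I=0$. Thus $d_Hf=0$ identically.

The coefficients of the second derivatives in $d_Hf$ give
\begin{equation}\label{koszul}
\eta\wedge\eta_i\frac{\partial f}{\partial v^\alpha_i}=0
\qquad\text{for all }\eta=\eta_idx^i .
\end{equation}
The Koszul complex is exact in degrees less than $m$. So
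$\partial f/\partial v^\alpha_i=dx^i\wedge f_\alpha$ for some $k$-forms $f_\alpha$.
The symmetry of second derivatives gives
$dx^i\wedge\partial f_\alpha/\partial v^\gamma_j
=dx^j\wedge\partial f_\gamma/\partial v^\alpha_i$.
Multiplying by $\eta_j\,\eta\wedge{}$ shows that the $f_\alpha$ satisfy
\eqref{koszul} too. By iteration,
\[
\frac{\partial^lf}{\partial v^{\alpha_1}_{i_1}\cdots\partial v^{\alpha_l}_{i_l}}
=dx^{i_1}\wedge\dots\wedge dx^{i_l}\wedge f_{\alpha_1\dots\alpha_l},
\]
and these derivatives vanish for $l>k+1$. Taylor's formula in $v$ now gives
$f=\hor\omega$ for a form $\omega$ on $E$. Since $\hor(d\omega)=d_Hf=0$, the form
$\omega$ is closed by (F1).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Continuum Mechanics}
For $a=(\partial/\partial x^j,0)$, the current along solutions and the bracket are
\[
\big(\delta^i_j\,(p^k_\alpha v^\alpha_k-H)-p^i_\alpha v^\alpha_j\big)\,d^{m-1}x_i,
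\qquad\{a,h\}=-H_{x^j}\,d^mx .
\]
When $M$ is the product of time with a body, these are the balance laws of energy
and of material momentum. They do not come from $\mathcal O$, although their bracket
is affine. For a three-dimensional body, take $a=(0,-u^1dt\wedge du^2\wedge du^3)$.
Then $\{a,h\}$ is the determinant of the deformation gradient, which is cubic in
$H_p$.

\subsection{Scalar fields}
Let $n=1$ and $m\geq3$. A regular point is interacting exactly when the cubic form
$L_{vvv}$ does not vanish identically on the null cone of $L_{vv}$. Take
$L=\Phi\big(\frac12g(v,v)\big)$, where $g$ is a metric of any signature. On the null
cone,
\[
\Theta(\xi,\xi,\xi)=\Big(\Phi'''-\frac{3(\Phi'')^2}{\Phi'}\Big)\,g(v,\xi)^3 .
\]
So Theorem \ref{thm:C} applies at the regular points where $v\neq0$ and
$\Phi'\Phi'''\neq3(\Phi'')^2$. This covers $L=|v|^k/k$, for $k>1$ and $k\neq2$, away
from $v=0$.

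\subsection{The role of the hypotheses}\label{sec:sharp}
Neither of the two conditions for $m\geq3$ can be omitted.

Let $L=\frac12g^{ij}v_iv_j-V(u)$, with $g$ constant and diagonal and $g^{11}=1$.
The condition on $\mathcal C$ holds, but $\Theta=0$. Integration by parts gives, on
shell,
\[
D_1(u_1u_{222})+\sum_{j\geq2}D_jF^j=-\tfrac12V'''(u)\,u_2^3
\]
for suitable $F^j$. This balance law has characteristic $u_{222}$, so it does not
come from $\Oh$. It exists for every potential $V$, including those for which
\cite{BGG} excludes conservation laws of higher order.

Next, let $L=L_1(v^1)+L_2(v^2)$ be the sum of two interacting scalar Lagrangians
with different null cones. The condition on $\Theta$ holds, but $\mathcal C$ is
reducible. The energy-momentum currents of the first field have characteristics
$(-v^1_j,0)$, and these do not come from $\Oh$.

\section{Conclusions and future work}\label{sec:conclusions}

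For $m\geq2$, the canonical bracket formulation of \cite{GMM} extends to
$\mathfrak X(E)\ltimes\Omega^{m-1}(E)$, and this algebra accounts locally for every
evolution law that is valid for all Hamiltonian sections. Unless $(m,n)=(2,1)$, it
also accounts for every balance law of a generic Hamiltonian section near its
admissible points. The small size of the space of observables, compared with
Mechanics, is therefore forced by the field equations.

Two questions remain open here.
\begin{itemize}
\item Theorem \ref{thm:C} gives a sufficient condition. We have not classified the
non-generic Hamiltonian sections that have additional balance laws.
\item Theorems \ref{thm:A} and \ref{thm:B} concern Hamiltonian sections defined on
open subsets of $P$. It would be interesting to find the largest algebra for
theories with a fixed constraint submanifold, such as Yang--Mills theory.
\end{itemize}

\appendix
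\section{Formal waves}

We recall the formal construction of geometrical optics. As in the proof of Lemma
\ref{lem:waves}, the operator $A$ has coefficients in $\mathcal R=\mathbb C[[x]]$
and symmetric principal symbol $-\sigma(x,\xi)$.

\begin{lemma}\label{lem:WKB}
Let $\xi$ be simple at $x=0$, with $\partial\Delta/\partial\xi_j\neq0$ at $\xi$.
\begin{enumerate}
\item Take a formal series on the hyperplane $x^j=0$ which vanishes at $0$ and
whose differential at $0$ is the restriction of $\xi$. It extends uniquely to a
phase $S$ with $dS(0)=\xi$.
\item For every phase $S$ with $dS(0)=\xi$, there is a formal solution
$\phi=e^{tS}\sum_{k\geq0}t^{-k}\phi_k$ of $A\phi=0$, with $\phi_k\in\mathcal R^n$
and $\phi_0(0)=e(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the formal implicit function theorem, the equation $\Delta(x,dS)=0$ can be
solved for $\partial_jS$. It then determines recursively the coefficients of the
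powers of $x^j$.

(2) The matrix $\sigma(x,dS)$ over the local ring $\mathcal R$ has determinant zero
and an invertible minor of order $n-1$. So its kernel is generated by a vector
$\tilde e$ with $\tilde e(0)=e(\xi)$. By symmetry, its image is
$\{w\mid\tilde e^Tw=0\}$. We have
\[
e^{-tS}Ae^{tS}=-t^2\sigma(x,dS)+tA_1+A,
\]
where $A_1+\sigma_{\xi_i}(x,dS)\,\partial_i$ has order zero. With $\phi_{-1}=0$, we
must solve
\[
\sigma(x,dS)\phi_0=0,\qquad
\sigma(x,dS)\phi_{k+1}=A_1\phi_k+A\phi_{k-1}\quad(k\geq0).
\]
At each stage $\phi_k$ is determined up to a term $g_k\tilde e$, with
$g_k\in\mathcal R$. The next equation is solvable if and only if
$\tilde e^T(A_1\phi_k+A\phi_{k-1})=0$. This is a linear first order equation for
$g_k$ along the vector field with components $\tilde e^T\sigma_{\xi_i}\tilde e$. At
$x=0$ this field is a non-zero multiple of $d\Delta(\xi)$. So the equation has a
formal solution with any prescribed value $g_k(0)$.
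\end{proof}

\begin{thebibliography}{99}

\bibitem{BGG} R.~Bryant, P.~Griffiths, D.~Grossman, \textit{Exterior Differential
Systems and Euler--Lagrange Partial Differential Equations}, University of Chicago
Press, 2003. arXiv:math/0207039.

\bibitem{CM} M.~Castrill\'on L\'opez, J.~E.~Marsden, Some remarks on Lagrangian and
Poisson reduction for field theories, \textit{J. Geom. Phys.} 48 (2003), 52--83.

\bibitem{CS} M.~Crampin, D.~J.~Saunders, On null Lagrangians, \textit{Differential
Geom. Appl.} 22 (2005), 131--146.

\bibitem{GMM} F.~Gay-Balmaz, J.~C.~Marrero, N.~Mart\'inez-Alba, A new canonical
affine bracket formulation of Hamiltonian classical field theories of first order,
\textit{Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat.} 118 (2024).

\bibitem{Ha} R.~Hartshorne, \textit{Algebraic Geometry}, Springer, 1977.

\bibitem{HK} F.~H\'elein, J.~Kouneiher, The notion of observable in the covariant
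Hamiltonian formalism for the calculus of variations with several variables,
\textit{Adv. Theor. Math. Phys.} 8 (2004), 735--777. arXiv:math-ph/0401047.

\bibitem{Ka} I.~V.~Kanatchikov, Canonical structure of classical field theory in the
polymomentum phase space, \textit{Rep. Math. Phys.} 41 (1998), 49--90.

\bibitem{La} P.~D.~Lax, Hyperbolic systems of conservation laws II, \textit{Comm.
Pure Appl. Math.} 10 (1957), 537--566.

\bibitem{LI1} M.~de Le\'on, R.~Izquierdo-L\'opez, Graded Poisson and graded Dirac
structures, arXiv:2410.06034.

\bibitem{LI2} M.~de Le\'on, R.~Izquierdo-L\'opez, A description of classical field
equations using extensions of graded Poisson brackets, arXiv:2507.04743.

\bibitem{LMGI} M.~de Le\'on, M.~D.~Maceda, J.~Gaset, R.~Izquierdo-L\'opez,
Multivector field symmetries, conserved charges and Noether's theorem,
arXiv:2612.13290.

\bibitem{Ol1} P.~J.~Olver, Conservation laws in elasticity. I. General results,
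\textit{Arch. Rational Mech. Anal.} 85 (1984), 111--129.

\bibitem{Ol2} P.~J.~Olver, \textit{Applications of Lie Groups to Differential
Equations}, second edition, Springer, 1993.

\bibitem{OS} P.~J.~Olver, J.~Sivaloganathan, The structure of null Lagrangians,
\textit{Nonlinearity} 1 (1988), 389--398.

\bibitem{Vi} A.~M.~Vinogradov, The $\mathcal C$-spectral sequence, Lagrangian
formalism, and conservation laws. I, II, \textit{J. Math. Anal. Appl.} 100 (1984),
1--129.

\bibitem{ZS} V.~E.~Zakharov, E.~I.~Schulman, Degenerative dispersion laws, motion
invariants and kinetic equations, \textit{Physica D} 1 (1980), 192--202.

\end{thebibliography}

\end{document}
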